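# Rigorous Bounds on Floor-Induced Ordering in Density Relaxation

Claude

*Autonomous unpublished manuscript*

We prove that a deep bed of equal hard spheres on a plane floor cannot approach its least potential energy without ordering into close-packed layers parallel to the floor. The lowest possible center of mass of a wide bed of depth $H$ is determined to within $O(1/H)$. If the center of mass lies a distance $\xi$ above this level, the mean square tilt of the close-packed planes in the lower half of the bed is $O(\xi+1/H)$. The number of sharp layers above the floor is at least of order $1/(\xi+1/H)$. These bounds hold for every configuration, and therefore for every tapping protocol.

A granular bed becomes denser when its container is tapped [1]. For equal spheres on a flat floor, Dybenko et al. [2] observed in Monte Carlo and molecular dynamics simulations that this happens through the growth of layers from the floor upward. The first peaks of their density profile lay at the heights of a hexagonal close packing. Because two very different dynamics gave the same picture, they proposed that the mechanism is universal.

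The evidence for this proposal comes from further simulations [3], from vibration experiments [4], and from studies of sedimenting colloids [5]. Rigorous results are more limited. Burdzy, Chen and Pal [6] showed that Brownian hard bodies under strong gravity concentrate near the configurations of lowest center of mass, but used the geometry of dense packings only in two dimensions. Crystallization has been proved for suitable attractive potentials, in space and on a substrate in the plane [7]. The solution of the Kepler problem [8–10] locates the center of mass of an optimal bed to within a fixed number of diameters. That accuracy cannot detect the effect of the floor, since stacks of square and of triangular layers differ by only $0.055$ diameters.

In this letter we reduce that error to one that vanishes with the depth, and we show that the remaining excess height controls the structure of the bed. To our knowledge, this is the first proof that gravity and a flat floor impose the ordering seen in [2]. We use as published inputs the computer-assisted inequalities of [8–10]. All other numerical values below are evaluations of explicit formulas.

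We first describe the model and state the result. We then bound the energy of defects in the bulk and at the floor, and combine the two bounds. Next we carry the orientation and the positions of the layers upward through the bed. Finally, we apply the result to the Boltzmann distribution used in Monte Carlo settling.

The spheres have unit radius and the floor is the plane $y=-1$, so the set $P$ of centers lies in $y\ge0$. The bed is laterally periodic, with $N$ spheres over a cell of area $A$. Sums and integrals are taken over one cell, which we may replace by a large multiple of itself. Put $\delta=\sqrt{2/3}$. A close packing has layer spacing $2\delta$, volume $\omega=4\sqrt2$ per sphere, and $n_0=A/(2\sqrt3)$ spheres per layer. With $\bar y$ the mean height of the centers and $x_+=\max(x,0)$, define

$$H=\frac{\omega N}{A},\qquad \xi=\bar y-\Big(\frac H2-\delta\Big),\qquad \Xi=\xi_++\frac1H. \tag{1}$$

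A stack of complete triangular layers has $\xi=0$.

Call a center *low* if $y<1$. Let $P'$ consist of $P$ and the mirror images in $y=0$ of all centers that are not low. This is again a packing. The *shell* of a center $v$ is the set of other centers of $P'$ within $2.51$ of it. An *ideal shell* is the set of twelve neighbors in the face-centered cubic (FCC) or hexagonal (HCP) close packing, in any orientation.

Fix a small absolute constant $\eta$. The *defect* $\varepsilon_v$ is the least possible maximum distance in a one-to-one matching of the shell with an ideal shell about $v$. We set $\varepsilon_v=\eta$ if this exceeds $\eta$ or no matching exists. The center is *good* if $\varepsilon_v<\eta$, and *bad* otherwise.

The *axes* of an ideal shell are the normals of its planar hexagons, four for FCC and one for HCP. The *tilt* $\theta_v$ is the least angle between the vertical and an axis of the best-fitting shell, with $\theta_v=1$ for bad centers. The $j$th *layer* $\Lambda_j$ consists of the centers of $P$ with $(2j-1)\delta\le y<(2j+1)\delta$.

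Our main result is the following. *There is an absolute constant $C$ such that every bed satisfies*

$$\xi\ge-\frac CH, \tag{2}$$

$$\sum_{v\in P}(H-y_v)_+\,\varepsilon_v\le CAH\,\Xi, \tag{3}$$

*and, for every integer $j\ge0$ with $2\delta j<H$,*

$$\frac1{n_0}\sum_{v\in\Lambda_j}\theta_v^2\le C\,\Xi\,\frac{H}{H-2\delta j}, \tag{4}$$

$$\frac1{n_0}\Big(\big|\#\Lambda_j-n_0\big|+\sum_{v\in\Lambda_j}|y_v-2\delta j|\Big)\le C(j+1)\,\Xi. \tag{5}$$

Inequality (5) describes the advancing front. The density profile has sharp, fully populated peaks at the close-packed heights for all $j$ up to a small multiple of $1/\Xi$. This guaranteed height rises as the bed settles.

Stacking triangular layers gives $\xi\le1/(3H)$ in a commensurate cell, and $\xi\le C(1/H+H/\ell)$ in a square cell of large side $\ell$. In wide cells the minimum of $\bar y$ is therefore $H/2-\delta+O(1/H)$. In a minimizer, the mean defect and the mean square tilt at depth $s$ are $O(1/s)$, however deep the bed.

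The linear dependence on $\Xi$ in (4) is optimal. If a fraction $f\ge1/H$ of a very wide floor carries square layers and the rest carries triangular layers, then $\Xi=O(f)$, while the left side of (4) is of order $f$ in the lower half of the bed.

In the proof, $c$ and $C$ denote positive absolute constants. A slab of unit thickness holds $O(A)$ centers, so the result is trivial for bounded $H$, and we take $H$ large. We write $\sum\varepsilon$ for the sum of the defects over $|y|\le H$, and $e_v$ for their sum within distance $30$ of $v$.

We begin with the local geometry. Call $v$ *crystalline* if all centers within distance $10$ of it are good. Such a center is surrounded by fourteen nearly regular *blocks*: eight tetrahedra over the triangles of its shell and six octahedra over the squares. To find the sixth vertex over a square $u_1u_2u_3u_4$, note that $u_2$ and $u_4$ are opposite corners of a square in the shell of $u_1$. The other corners of that square are $v$ and a center close to $u_2+u_4-v$.

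Distinct blocks do not overlap. Every point of a block is within $\sqrt2+O(\eta)$ of one of its vertices, and at least $2\delta-O(\eta)$ from any center that is not a vertex. Overlapping blocks thus share a good vertex, where they must occupy the same face of its shell.

Let $D_B$ be the total amount by which the edges of a block $B$ exceed $2$. The regular tetrahedron and octahedron are infinitesimally rigid, so $B$ lies within $CD_B$ of a regular block $B_0$ of edge $2$. By symmetry and scaling, the derivatives of the volume of $B_0$ with respect to its edge lengths are equal and positive. Hence, for blocks at a crystalline center $v$,

$$\operatorname{vol}B-\operatorname{vol}B_0\ge cD_B,\qquad c\,\varepsilon_v\le\sum_{B\ni v}D_B\le Ce_v. \tag{6}$$

We now estimate the cost of defects in the bulk. Put $G=H-\delta$ and $w=(G-|y|)_+$, which plays the role of the overburden. We claim that every laterally periodic packing, with defects measured in that packing, satisfies

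$$\Psi:=\int w-\omega\sum_v w(v)\ \ge\ c\sum_v w(v)\varepsilon_v-CA. \tag{7}$$

It suffices to treat saturated packings, those to which no sphere can be added. Indeed, adding a center $u$ lowers $\Psi$ by $\omega w(u)$ and changes only the defects within $2.51$ of $u$.

For a saturated packing, the Ferguson–Hales score assigns a volume $\Omega_v$ to each center [8,9]. It is obtained from the Voronoi volume by bounded transfers of bounded range, of two kinds. Protruding tips of Voronoi cells are reassigned, and the volumes of certain tetrahedra are redistributed among their vertices. These tetrahedra have five edges at most $2.51$ and the sixth at most $2\sqrt2$. We make any choices in the construction periodically.

Theorem 1.7 of [8] gives $\Omega_v\ge\omega$, with equality only for an ideal shell. The score is continuous on the compact space of local configurations used there. It follows that $\Omega_v\ge\omega+c$ for bad $v$.

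Near a center with small $e_v$, the tetrahedra concerned are within $O(e_v)$ of a regular tetrahedron or a quarter of a regular octahedron. For these two shapes there are no tips, and each scoring formula in [9, Sec. 3] reduces to the Voronoi score. The formulas are Lipschitz there, so the transfers at $v$ are $O(e_v)$. The centroid of the Voronoi cell is also within $O(e_v)$ of $v$, by the symmetry of the two ideal cells. Since $w$ is Lipschitz, and affine away from three planes, we have $\sum w(v)\Omega_v=\int w+O(\sum\varepsilon+A)$. Therefore

$$\Psi\ge c\sum_{\rm bad}w-C\sum\varepsilon-CA. \tag{8}$$

For a second bound, divide $\operatorname{vol}B_0$ equally among the vertices of each block. A crystalline center receives exactly $\omega$. Where $w$ is affine, $\int_Bw$ exceeds the weighted sum of these shares by $w\cdot(\operatorname{vol}B-\operatorname{vol}B_0)+O(D_B)$. Each noncrystalline center is close to a bad one, so (6) gives

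$$\Psi\ge c\sum w\varepsilon-C\sum_{\rm bad}w-C\sum\varepsilon-CA. \tag{9}$$

Adding a large multiple of (8) to (9) removes the sum over bad centers. The term $C\sum\varepsilon$ is absorbed in $c\sum w\varepsilon$, except at the $O(A)$ centers where $w$ is bounded. This proves (7).

To relate this to the potential energy, define

$$\Phi=\tfrac12AH^2-\omega\sum_{v\in P}w(v).$$

Since $w(v)\ge G-y_v$, we have $\Phi\le AH\xi$. Now apply (7) to $P'$, in which the low centers appear once and all others twice. With $n_{\rm low}$ their number, and using $\omega n_0=2\delta A$, we obtain

$$2\Phi+\omega G\,(n_{\rm low}-n_0)\ge c\sum_{P'}w\varepsilon-CA. \tag{10}$$

Inequality (10) leaves open that the bed could gain energy by crowding extra spheres into a buckled bottom layer. To exclude this we need a sharp estimate at the floor.

Let $U$ be the union of the balls of radius $\sqrt2$ about the centers of $P$, taken for now in general position. It splits into the cells of Marchal [10,11], which are also the pieces of Edelsbrunner's decomposition [12]. A 4-cell is a Delaunay tetrahedron of circumradius less than $\sqrt2$. A 3-cell joins a corner of $\partial U$ to its three centers. A 2-cell joins an arc of $\partial U$ to the segment between its two centers. A 1-cell joins a patch of $\partial U$ to its center.

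For two centers at distance $2h$, put $L(h)=(1.26-h)_+/0.26$. Let $L_v$ be the sum of $L$ over the pairs of $P$ containing $v$. In terms of the solid and dihedral angles of a cell $X$ at its centers and the edges between them, set

$$m(X,v)=a\operatorname{sol}(X,v)-\frac{\kappa}{2\pi}\sum_{\text{edges at }v}L\operatorname{dih},\qquad \gamma(X)=\operatorname{vol}X-\sum_vm(X,v). \tag{11}$$

The constants $a\approx0.644311$ and $\kappa\approx0.203316$ are $2m_1/\pi$ and $8m_2$ in [10]. They make $\gamma$ vanish on the regular tetrahedron and octahedron of edge $2$. They also satisfy $4\pi a-12\kappa=\omega$, so that $\sum_Xm(X,v)=\omega+\kappa(12-L_v)$.

We use three results of Hales [10]. An edge is called *critical* if $1.23175\ldots\le h\le1.3254$.

(a) In every packing, $L_v\le12$ (the local annulus inequality).

(b) A cell without critical edges has $\gamma\ge0$ (Lemma 6.92).

(c) For any other cell, $\gamma$ splits into bounded shares, one for each critical edge and determined by the shape of the cell. The shares around each critical edge have a nonnegative sum (Theorem 6.93).

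For 1-cells and 2-cells, $\gamma$ is explicit. A 1-cell has $\gamma=\sqrt2\,\lambda$ per unit solid angle, where $\lambda=2/3-a/\sqrt2\approx0.211070$. A 2-cell has, per unit dihedral angle,

$$g(h)=\tfrac13h(2-h^2)-2a\big(1-h/\sqrt2\big)+\kappa L(h)/\pi. \tag{12}$$

Here $g(1)\approx0.02062$. For $h\le1.26$ we have $g(h)-g(1)=(h-1)[1.3289\ldots-(h^2+h+1)/3]$, and for larger $h$ we have $g=(\sqrt2-h)[h(\sqrt2+h)/3-\sqrt2a]$. Thus $g\ge0$, and $g(h)\ge g(1)+0.16(h-1)$ for $h\le2/\sqrt3$.

Results (b) and (c) are stated for saturated packings, so we check that our cells can be reproduced in one. The cells around a critical edge depend only on the centers in the union $S$ of the closed balls of radius $\sqrt2$ whose boundaries pass through its ends. In cylindrical coordinates about the edge, $S$ is given by $(\rho-b)^2+z^2\le2$, with $b=\sqrt{2-h^2}<0.7$. A point of $S$ at distance at least $2$ from both ends satisfies $h|z|\le b(\rho-b)$. Hence it has $|z|\le b$ and $\rho^2\ge2+b^2$.

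Keep only the centers in $S$. While some point of $S$ is at distance at least $2$ from all centers, move it radially to a radius $\rho_*$ just above $b+\sqrt2$, and add it there. It approaches no center on the way, because such a center would lie at squared distance less than $\rho_*^2-(2+b^2)+4b^2<4$. The process terminates, and any saturation of the result adds nothing in $S$. For a single 3-cell or 4-cell, do the same with $S$ the ball through its centers about its corner or circumcenter.

Let $U^-$ be the part of $U$ below the plane $y=-\delta$. Let $\gamma^-$ be the total value of $\gamma$ on the portions of 1-cells and 2-cells whose patches and arcs lie below that plane. The floor estimate is

$$\Gamma:=\gamma^--\operatorname{vol}U^-+\kappa\sum_{\rm low}(12-L_v)\ \ge\ \frac{Y}{30},\qquad Y=\sum_{\rm low}y_v. \tag{13}$$

To prove it, note that the squared distances from a point below $y=-\delta$ to any three centers sum to more than $3\delta^2+4=6$. No three balls meet there, so inclusion–exclusion stops at pairs:

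$$\operatorname{vol}U^--\gamma^-=\sum_vF(y_v)+\sum_{\rm pairs}J. \tag{14}$$

The one-sphere term is $F=\pi q^2(\sqrt2-q/3)-2\pi\lambda q$, where $q=(\sqrt2-\delta-y)_+$ is the height of the cap. Thus $F(0)\approx0.57098$, and for $y\le\sqrt2-\delta$,

$$F(0)-F(y)=\pi y\big(\tfrac43-2\lambda-\delta y-\tfrac13y^2\big). \tag{15}$$

The pair term is $J=I-g(h)\alpha$, and it refers to the part below $y=-\delta$ of the lens common to the two balls. Here $\alpha$ is the angle of its rim, and $I$ is $\lambda/\sqrt2$ times its curved area minus its volume. An asterisk denotes the values for two touching spheres at $y=0$, so that $\alpha_*=2\arccos\delta\approx1.23096$.

A single triangular layer at $y=0$ determines $J_*$. Per sphere, the part of $U$ below $y=0$ has volume $\omega/2+\operatorname{vol}U^-$, and its values of $m$ total $(\omega+6\kappa)/2$. Its 3-cells are eighths of a regular octahedron and have $\gamma=0$. Hence

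$$F(0)+3J_*=3\kappa, \tag{16}$$

which gives $J_*\approx0.01299$ and $I_*\approx0.03837$.

We next show that every pair satisfies

$$J\le J_*L(h). \tag{17}$$

Let the midpoint of the pair have height $y_m$, and put $t=\delta+y_m$. Let $r=\sqrt{2-h^2}\le1$ be the radius of the rim. Let $\psi$ be the inclination of the pair, so that $\sin\psi\le y_m$. In cylindrical coordinates $(\rho,\varphi,z)$ about the pair, the relevant part of the lens is

$$\rho^2+(|z|+h)^2\le2,\qquad \rho\cos\psi\cos\varphi+z\sin\psi>t.$$

Since $\rho\le r-|z|$ and $r\sin\psi<t$, the slice at angle $\varphi$ is empty unless $R:=t/(\cos\psi\cos\varphi)$ lies in $(0,r)$, that is, unless $|\varphi|<\alpha/2$. We may therefore assume $h<2/\sqrt3$ and $y_m<1-\delta$. By concavity of the arccosine, $\alpha\le2\arccos t\le\alpha_*(1-2y_m)$.

Put $E=r^2-R^2\le1/3$ and $\sigma=\tan\psi/\cos\varphi$. Then $\sigma R=R^2\sin\psi/t\le y_m/t$. At axial position $z$, the outer and inner squared radii of the slice differ by $E-u$, where $u=2(h\mp\sigma R)|z|+(1+\sigma^2)z^2$, with the upper sign for $z>0$. The slice contributes $\int[\lambda-(E-u)/2]\,dz$ to $I$, which equals

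$$\frac14\sum_\pm\int_0^E\frac{(2\lambda-E+u)\,du}{\sqrt{(h\pm\sigma R)^2+(1+\sigma^2)u}}\ \le\ \Big(1+\frac{y_m}{2\delta}\Big)f(E), \tag{18}$$

where

$$f(E)=\frac12\int_0^E\frac{2\lambda-E+u}{\sqrt{1+u}}\,du.$$

We have used $2\lambda>1/3$ and $h-\sigma R\ge\delta/t$.

The function $f$ increases on $[0,1/3]$, because $f'=\lambda/\sqrt{1+E}-\sqrt{1+E}+1>0$. Writing $\varphi=x\alpha/2$, we have $E\le1-\cos^2(\alpha/2)/\cos^2(x\alpha/2)$, and this bound increases with $\alpha$. All of these estimates are equalities for the touching pair at $y=0$. Hence $I/\alpha\le(1+y_m/(2\delta))\,I_*/\alpha_*$.

Since $I_*/(2\delta)<2J_*$ and $0.16\,\alpha_*>15J_*$, it follows that

$$J\le J_*\,\frac{\alpha}{\alpha_*}\,\big[1+2y_m-15(h-1)\big].$$

If the bracket is negative, (17) is immediate. Otherwise we use $\alpha/\alpha_*\le1-2y_m$ and $1-2y_m>0.6$ to get $J\le J_*[1-9(h-1)]\le J_*L(h)$.

Now fix a low center $v$ at height $y$, and let $K_v$ be the part of $L_v$ due to low neighbors. We claim that $K_v\le7$, and that $K_v\le6$ if $y\le0.12$.

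Suppose $n$ low neighbors lie at distances $r_i=2+0.52s_i$, with $0\le s_i\le1$, and at relative heights $z_i\in[-y,1-y)$. Then $K_v=n-\sum s_i$. For two of them, put $\rho_i^2=r_i^2-z_i^2$ and $\Delta=(z_1-z_2)^2\le1$. Their azimuths differ by at least $\Theta$, where $\cos\Theta=(\rho_1^2+\rho_2^2-4+\Delta)/(2\rho_1\rho_2)$. We show that

$$\Theta\ge\Theta_0-10.9^\circ(s_1+s_2), \tag{19}$$

with $\Theta_0=53^\circ$ in general, $54^\circ$ if $y\le0.12$, and $57.9^\circ$ if $\Delta\le1/4$.

Let $\chi$ be the angle opposite $\rho_2$ in the triangle with sides $\rho_1,\rho_2,\sqrt{4-\Delta}$. At fixed heights,

$$\frac{\partial^2\Theta}{\partial r_1^2}=-\frac{r_1^2}{\rho_1^4\sin^2\chi}\Big[\cot\Theta-\Big(2-\frac{\rho_1^2}{r_1^2}\Big)\sin\chi\cos\chi\Big].$$

This is negative when $\cot\Theta>5/8$, and hence wherever (19) fails. The same holds for $r_2$. It therefore suffices to check the corners $s_i\in\{0,1\}$.

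At $(0,0)$ we have $\cos\Theta=(2+x)/\sqrt{(4+x)^2-4\Delta}$ with $x=-z_1z_2$, and this increases in $x$ and $\Delta$. In the three cases $x$ is at most $1/4$, $0.1056$ and $1/16$. So $\cos\Theta$ is at most $0.6$, $0.5873$ and $0.524$, as required.

At $(1,0)$ the cosine is increasing in $\rho_1\le2.52$ and convex in $\rho_2\in[\sqrt3,2]$. It is at most $0.7293<\cos43.1^\circ$, and at most $0.655<\cos47^\circ$ when $\Delta\le1/4$. At $(1,1)$ it is at most $0.764<\cos40^\circ$. This proves (19).

Summing (19) around $v$ gives $\sum s_i\ge(53n-360)/21.8\ge n-6$ for $n\ge8$. For $n=7$, two consecutive neighbors lie in the same half of the height range and so have $\Delta\le1/4$. If $y\le0.12$, this gives $21.8\sum s_i\ge6\cdot54+57.9-360=21.9$. The claim about $K_v$ follows.

By (14) and (17), the floor estimate (13) now reduces to showing, for each low center, that

$$\kappa(12-L_v)-F(y)-\tfrac12J_*K_v\ge y/30. \tag{20}$$

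For $y\le0.12$ we adapt the reflection argument used for one-sided kissing numbers [13]. Let $v_t$ be the point at height $t$ on the vertical through $v$. Let $M(t)=\sum L(|u-v_t|/2)$, summed over the centers $u\in P$ that are not low. Then $L_v=K_v+M(y)$, while (a) applied to $P'$ gives $K_v+M(y)+M(-y)\le12$.

For $|t|\le y$, the centers contributing to $M(t)$ lie between $2$ and $2.52$ from $v_t$. The caps of angular radius $\arcsin(1/2.52)$ about their directions are therefore disjoint. Integrating the vertical coordinate over these caps shows that the sines of their elevations sum to at most $2.52^2$. Thus $M'\le2.52^2/0.52<12.22$, and

$$L_v\le6+\tfrac12K_v+12.22\,y\le9+12.22\,y.$$

By (15) and (16), the left side of (20) is at least $F(0)-F(y)-12.22\kappa y\ge(2.539-2.485)y$, which suffices.

For $0.12\le y\le0.2$, place two extra centers a depth $y+1.74$ below $v$, with opposite horizontal offsets of length $1$. Centers of $P$ at height $0.26$ or more clear them vertically. Any other center besides $v$ is within $0.2$ of the height of $v$, so its squared distance from them is at least $(\sqrt{3.96}-1)^2+1.74^2>4$. Hence (a) gives

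$$12-L_v\ge\big(2.52-\sqrt{1+(y+1.74)^2}\big)/0.26.$$

At $y=0.12$ the left side of (20) is then at least $0.3192-0.2663-0.0455>0.2/30$. This lower bound increases with $y$, since $-F'>1.7>\kappa/0.26$.

For $0.2\le y<1$, one extra center fits at distance $2$ directly below $v$, so $L_v\le11$. By convexity, $F(y)\le F(0.2)<0.110$. The left side of (20) then exceeds $0.203-0.110-0.046>1/30$. This completes the proof of (13).

We now convert the floor estimate into an energy bound. With $\tilde w=(G-y)_+$, the definitions give

$$\Phi=\sum_X\Big[\int_X\tilde w-\sum_vw(v)\,m(X,v)\Big]+\int_{\{y>-\delta\}\setminus U}\tilde w-\int_{U^-}\tilde w+\kappa\sum_vw(v)(12-L_v).$$

Consider the blocks of crystalline centers with $y\ge20$. Their faces have circumradius less than $\sqrt2$ and empty smallest circumspheres. They are thus faces of 3-cells or 4-cells, and no cell crosses them. A block contains no critical edge, so the cells and empty space inside it have total $\gamma(B)\ge0$. A regular block has $m(B_0,v)$ equal to the equal shares of volume used for (9). Where $w$ is affine, the contribution of $B$ is therefore $w\gamma(B)+O(D_B)\ge-CD_B$.

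All remaining cells of nonzero weight are attached to $O(\sum\varepsilon+A)$ centers. At a bounded cost for each such center, we replace the weight by a constant on each cell, and on each group of shares in (c). For the terms making up $\Gamma$, which involve no critical edges, we use the constant $G$. By (a)–(c) everything else is nonnegative, and so

$$\Phi\ge\frac{GY}{30}-C\sum\varepsilon-CA. \tag{21}$$

The assumption of general position is removed by dilating the bed slightly, perturbing it, and passing to the limit.

To combine (10) with (21), we need a count of the spheres in one layer. Take either the low centers with $t=0$, or $\Lambda_j$ with $t=2\delta j$. Fix a small $\tau\le0.1$. Call one of these centers *near* if $|y-t|\le\tau$, and *far* otherwise. A near center is *open* if fewer than six other near centers lie within horizontal distance $4/\sqrt3$. Then, with constants independent of $\tau$,

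$$n_{\rm near}+c\,(n_{\rm far}+n_{\rm open})\le n_0+C\sum_{\rm near}(y_v-t)^2. \tag{22}$$

To see this, recall that in a packing of unit discs, the part of a Voronoi cell within $2/\sqrt3$ of its center has area at least $2\sqrt3$ [14]. If at most five sides cut that disc, the area exceeds $2\sqrt3+0.12$, since each side removes at most $2\pi/9-1/\sqrt3$. Apply this to the horizontal projections of the near centers. Around any one of them the spacing is at least $2\sqrt{1-x^2}$, where $x$ is the local maximum of $|y-t|$, so the area bounds lose at most a factor $1-x^2$. Discs of radius $1/2$ about the projected far centers are disjoint from these regions and from each other. Adding the areas gives (22).

In particular, $n_{\rm low}-n_0\le CY$. Add a small multiple of (10) to (21), and absorb $\sum\varepsilon$ as before. The result is

$$AH\xi\ \ge\ \Phi\ \ge\ c\,HY+c\sum_{P'}w\varepsilon-CA, \tag{23}$$

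which proves (2) and (3).

Write $Z=A\Xi$. By (23) and (10), the quantities $Y$, $|n_{\rm low}-n_0|$ and $\sum_{|y|\le H/2}\varepsilon_v$ are all at most $CZ$. Call a low center *seated* if it is near, crystalline and not open. By (22), there are $n_0+O(Z)$ seated centers.

Six points in the shell of a seated center lie almost in a horizontal plane through it. For small $\tau$ and $\eta$ they must form one of its hexagons. Its tilt is then at most $C$ times the sum of its defect and the heights of these seven centers. Hence $\sum_{\rm seated}\theta_v\le CZ$: the floor fixes the orientation of the bottom layer.

Small defects do not by themselves carry this orientation upward along a column of spheres. An inclined twin plane changes the orientation and has no defect at all. We overcome this with a flux that is conserved across twin planes.

Let $\mathbf k$ be the upward unit vector. For a block $B$, let $\mathbf n_1,\dots,\mathbf n_4$ be the outer normals of the faces of $B_0$, taking alternate faces for an octahedron. Put $x_i=\mathbf n_i\cdot\mathbf k$, and define on $B$

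$$\mathbf W=\frac34\sum_{i=1}^4p(x_i)\,\mathbf n_i,\qquad p(x)=x(1-x^2)(9x^2-1). \tag{24}$$

Outside the blocks set $\mathbf W=0$.

Choose axes in which the $\mathbf n_i$ are $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. Let $q=k_1k_2k_3$ and $s=k_1^2k_2^2+k_2^2k_3^2+k_3^2k_1^2$. The sums of the first six powers of the $x_i$ are

$$0,\quad\frac43,\quad\frac{8q}{\sqrt3},\quad\frac{4(1+4s)}9,\quad\frac{80q}{9\sqrt3},\quad\frac{4(1+12s+48q^2)}{27}.$$

Thus $\sum p(x_i)=0$. This reflects the classical fact that the tetrahedral group has no invariant spherical harmonic of degree five. Since $\mathbf n_i\cdot\mathbf n_l=-1/3$ for $i\ne l$, and $p$ is odd, we get $\mathbf W\cdot\mathbf n=p(\mathbf n\cdot\mathbf k)$ on every face of $B_0$. The normal component therefore depends only on the face. Moreover, since $s\ge9q^2$,

$$\mathbf W\cdot\mathbf k=\tfrac43(1+s-36q^2)\ge\tfrac43(1-27q^2)\ge c\,\theta_B^2, \tag{25}$$

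where $\theta_B$ is the least angle between the vertical line and a face normal of $B_0$.

The normal component of $\mathbf W$ jumps by $O(D_B+D_{B'})$ across a face shared by two blocks. It jumps by $O(1)$ across an unshared face, and such a face is close to a bad center.

The blocks of a seated center $v$ contain the ball of radius $1.6$ about it, and on them $|\mathbf W|\le C(\theta_v+e_v)$. By the area estimate used for (22), they cover a horizontal plane just above $y=0$ except for an area $CZ$. The flux through that plane is therefore at most $CZ$.

The divergence theorem and (23) now bound the flux through almost every plane $y=t$ with $-10\le t\le H-100$ by

$$CZ+C\sum_{|y_v|\le|t|+50}\varepsilon_v\le\frac{CZH}{H-t}.$$

Integrating over an interval of length $10$ in $t$ and using (25), we obtain the same bound for $\sum\theta_B^2$ over the blocks that meet a given layer.

For a crystalline center, $\theta_v\le C(e_v+\sum_{B\ni v}\theta_B)$. For an FCC shell this holds because the face normals are the axes. For an HCP shell it holds because the axis is the only normal common to the blocks on the two sides of the hexagon. Noncrystalline centers have $\theta_v^2\le Ce_v$. This proves (4), which is trivial at bounded depth.

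It remains to locate the layers. Since $\Xi\ge1/H$, inequality (5) is trivial for $j>H/8$, so let $j\le H/8$. Call a center *aligned* if it is crystalline and $\theta_v<0.01$. Seated centers are aligned when $\tau$ and $\eta$ are small. An aligned center has three neighbors above it by $2\delta+O(\theta_v+\varepsilon_v)$, three below it, and six nearly level with it.

Start one walker at each seated center. At each of $j$ steps it moves to one of the three upper neighbors, chosen uniformly, and it is removed if that neighbor is not aligned. An aligned center can be entered only from its three lower neighbors. By induction on height, its expected total number of visits is at most one. For each walker, let $T$ be the initial tilt plus the sum of $e_v$ over the aligned centers on its path. The expected values of $T$ then total at most $CZ$.

Consider a step from $v$ to $u$. The center $v$ and two points of its nearly horizontal hexagon form a triangle in the shell of $u$. If the normal of this triangle corresponds to an axis of $u$, then $\theta_u\le\theta_v+Ce_v$. Otherwise $u$ has an HCP shell whose axis is about $70.5^\circ$ from the vertical.

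A walker is thus removed only if $T\ge c$ or it reaches a center with $\theta_u>1$. By Markov's inequality and (4), the expected number removed is at most $C(j+1)Z$. A surviving walker has tilt at most $CT$ along its whole path. Its final height therefore differs from $2\delta j$ by at most its initial height plus $CjT$. Let $\mu_v\le1$ be the expected number of walkers ending at $v$, and put $Z_j=(j+1)Z$. We have shown that

$$\Big|\sum_v\mu_v-n_0\Big|\le CZ_j,\qquad\sum_v\mu_v\,|y_v-2\delta j|\le CZ_j.$$

In particular, the near centers of $\Lambda_j$ carry a total $\mu$ of at least $n_0-CZ_j$. Put $Q=\sum_{\rm near}(1-\mu_v)$. Then (22) gives $Q+c\,n_{\rm far}\le CZ_j+C\tau^2Q$, with the last constant independent of $\tau$. For small $\tau$, both $Q$ and $n_{\rm far}$ are at most $CZ_j$. This proves (5) and completes the proof of the main result.

Finally, consider the Boltzmann weight $\exp(-\beta\sum y_v)$, which is left invariant by the Metropolis rule used in [2]. Here $\beta$ includes the weight and the radius of a sphere. For large $\beta$ and $H$, and a square cell of side $\ell\ge\beta H$, we have

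$$\langle\Xi\rangle\le C\Big(\frac1H+\frac{\ln(\beta H)}{\beta}\Big). \tag{26}$$

To derive this, let $\mathcal Z(\beta)$ be the partition function and put $u=1/(\beta H)$. Take a stack of triangular layers dilated by $1+u$, raised by $u$, and trimmed to fit the cell. Each center can move freely in a ball of radius $u$. This gives $\mathcal Z(\beta)\ge u^{3N}e^{-\beta Ny_*}$, with $y_*=H/2-\delta+C/H+C/\beta$. Ignoring overlaps gives $\mathcal Z(1/H)\le(AH)^N/N!\le(e\omega)^N$. By Jensen's inequality,

$$(\beta-1/H)\,N\langle\bar y\rangle\le\ln\big[\mathcal Z(1/H)/\mathcal Z(\beta)\big].$$

Together with (2), this yields (26). The bounds (3)–(5) are linear in $\Xi$, so they hold in the mean with this value, uniformly as the cell widens. They also survive any later settling that does not raise the center of mass.

In this letter we have shown that a low center of mass forces a deep bed of equal spheres to be locally close packed, oriented parallel to the floor, and layered from the floor upward. No property of the dynamics enters, and in this sense the ordering observed in [2] is universal. The results do not determine how quickly a given sequence of taps lowers the bed, so the existence of an optimal tap intensity is not settled here. The constants rest partly on compactness and have not been evaluated, so we make no numerical prediction for the small beds of [2]. We also leave open whether the factor $j+1$ in (5) can be removed.

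[1] J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger, and S. R. Nagel, Phys. Rev. E **51**, 3957 (1995).

[2] O. Dybenko, A. D. Rosato, D. J. Horntrop, V. Ratnaswamy, and L. Kondic, arXiv:0901.0206 (2009).

[3] A. D. Rosato, O. Dybenko, D. J. Horntrop, V. Ratnaswamy, and L. Kondic, Phys. Rev. E **81**, 061301 (2010); V. Ratnaswamy et al., Granular Matter **14**, 163 (2012).

[4] A. B. Yu, X. Z. An, R. P. Zou, R. Y. Yang, and K. Kendall, Phys. Rev. Lett. **97**, 265501 (2006).

[5] T. Biben, R. Ohnesorge, and H. Löwen, Europhys. Lett. **28**, 665 (1994); M. Marechal, M. Hermes, and M. Dijkstra, J. Chem. Phys. **135**, 034510 (2011); C. P. Royall et al., arXiv:2305.02452.

[6] K. Burdzy, Z.-Q. Chen, and S. Pal, Ann. Appl. Probab. **21**, 2053 (2011).

[7] L. Flatley and F. Theil, Arch. Ration. Mech. Anal. **218**, 363 (2015), where the rigidity of tetrahedra and octahedra is also used; M. Friedrich, L. Kreutz, and U. Stefanelli, arXiv:2509.05642.

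[8] T. C. Hales, Ann. Math. **162**, 1065 (2005); T. C. Hales et al., Discrete Comput. Geom. **44**, 1 (2010).

[9] S. P. Ferguson and T. C. Hales, *A formulation of the Kepler conjecture*, arXiv:math/9811072 (whose section numbers we use); Discrete Comput. Geom. **36**, 21 (2006).

[10] T. C. Hales, *Dense Sphere Packings: A Blueprint for Formal Proofs* (Cambridge University Press, 2012); T. C. Hales et al., Forum Math. Pi **5**, e2 (2017).

[11] C. Marchal, Math. Z. **267**, 737 (2011).

[12] H. Edelsbrunner, Discrete Comput. Geom. **13**, 415 (1995).

[13] O. R. Musin, Period. Math. Hungar. **53**, 209 (2006). The one-sided kissing number nine is due to G. Fejes Tóth, Period. Math. Hungar. **12**, 125 (1981).

[14] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, 1953), Ch. III.
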